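\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\swapnumbers

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cross}[1]{\mathrm{\textsc{cr}}(#1)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{The quantum grading of Khovanov homology at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent L. Roberts showed in \cite{Rob} that much can be learned about the Khovanov complex, \cite{Khov}, by placing a Koszul differential on each resolution. T. Jaeger then proved that for knots the resulting spanning tree complex computes $\delta$-graded reduced Khovanov homology in characteristic 2, \cite{Jae}. A different Koszul differential, coming from the matrix factorizations of \cite{KR}, gives the spectral sequence of W. Ballinger, \cite{Bal}, whose first interesting differential, $d_3$, has bidegree $(3,6)$ and so preserves the $\delta$-grading. Recently Z. Cheng found that in characteristic 2 this differential controls the quantum grading modulo $4$, \cite{Che}. Combining this with two theorems about knot Floer homology, he proved the conjecture of A. Shumakovitch, \cite{Shu}, that the Khovanov homology of every non-trivial knot has $2$-torsion.\\

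\noindent In this paper we find a constraint of this kind at every odd prime $p$. Let $h$ be the variable of Bar-Natan homology, and work over $\F_p[h]/(h^{p-2})$. We prove that $h^{p-3}$ times the quantum grading acts as zero on the homology of $d_3$. The source of the constraint is a symmetry which exists only in characteristic $p$: there is a vector field which changes the potential of the matrix factorization by $x^p$, and since $x^p$ is additive this change is invisible.\\

\noindent There are three applications. First, the Jones polynomial of a knot is congruent to $1$ modulo $t^3-1$, \cite{Jon}. The case $p=3$ lifts this to a family of exact sequences, and shows that over $\F_3$ each $\delta$-grading satisfies such a congruence on its own. Second, the large primes show that a knot whose rational reduced Khovanov homology vanishes in homological degrees $\pm 3$ has Rasmussen invariant $0$. Third, using all primes at once, we prove a local form of the existence of torsion: every non-trivial isolated range of homological degrees contains torsion of its own. No Floer homology is used.\\

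\noindent We should say what is not done here. Applied to the whole homology, our torsion theorem is weaker than Cheng's, and only its proof is new. We treat knots only, so Shumakovitch's conjecture for links is not settled. Nor do we answer the question of \cite{KWZ}, whether the first rational Bar-Natan differential of a non-trivial knot can vanish. Section \ref{sec:const} describes the complex, states the results and gives examples. The remaining sections contain the proofs.\\

\noindent{\bf Acknowledgments:} The complex below is not new. It is a version, with signs, of the model of Ballinger's complex used by Cheng, and section \ref{sec:first} adapts the argument of \cite[Section 3]{Che}. That vector fields on the line act on link homology is an idea of Khovanov and Rozansky, \cite{KRW}, developed by Qi, Robert, Sussan and Wagner, \cite{QRSW}. Products of dot-sliding homotopies, like those in section \ref{sec:null}, appear in the work of Gorsky, Hogancamp and Mellit, \cite{GHM}, of Sano, \cite{San}, and of Cheng. The step at the prime $2$ in section \ref{sec:torsion} is Cheng's.

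\section{The construction}\label{sec:const}

\subsection{Preliminaries}

\noindent Let $K$ be a diagram of an oriented knot, with a marked point away from the crossings. Its set of crossings is $\cross{K}=\{1,\ldots,n\}$, of which $n_+$ are positive and $n_-$ are negative. For $S\subset\cross{K}$ let $K_S$ be the resolution which uses the $1$-smoothing exactly at the crossings in $S$. Throughout, $p$ is an odd prime, $\F=\F_p$, and $[\ ,\ ]$ is the graded commutator. We set
$$
P=\F[h,y_1,\ldots,y_n],\qquad \tau(x)=x^2-hx .
$$

\noindent We write $C(K)$ for the reduced Bar-Natan complex over $\F[h]$, \cite{Bar}. If $K_S$ has $k$ unmarked circles, its summand in $C(K)$ is
$$
\mathcal{V}(K_S)=\F[h,X_1,\ldots,X_k]/\big(\tau(X_1),\ldots,\tau(X_k)\big),
$$
and the variable of the marked circle is $0$. Up to the usual signs, a merge identifies two variables $X,X'$, and a split multiplies by $X+X'-h$. The element $1\in\mathcal{V}(K_S)$ has bidegree $(|S|-n_-,\ k+|S|+n_+-2n_-)$, and each variable has bidegree $(0,-2)$. All quantum gradings are even. Setting $h=0$ gives the reduced Khovanov homology $\rKh(K;\F)$. Over any field, $C(K)$ is homotopy equivalent to a complex on $\rKh(K)[h]$ whose differential is divisible by $h$. We call this the {\em minimal complex}. It is a direct sum of two-term complexes with torsion homology and of one free module of rank one. The generator of the latter has bidegree $(0,s)$, where $s$ is the Rasmussen invariant over that field, \cite{Ras}.

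\subsection{Labels}

\noindent Label the edges of $K$ by elements of $P$ as follows. Start at the marked point with the label $0$ and follow the knot. Add $y_i$ at the first visit to the crossing $i$, and subtract $y_i$ at the second visit. Say the label changes from $a_i$ to $a_i'$ at the first visit, and from $b_i$ to $b_i'$ at the second. Put
$$
\theta_i=a_i'-b_i=a_i-b_i',\qquad \pi_i=a_i+b_i-h=a_i'+b_i'-h .
$$
Dropping the index, we have $y\theta=ab-a'b'$. If $W(x)=x^3/3-hx^2/2$, then over $\Q$
\begin{equation}\label{eq:pot}
y\theta\pi=W(a')+W(b')-W(a)-W(b).
\end{equation}
The right side telescopes along the knot. So $\sum_i y_i\theta_i\pi_i=0$ over $\Z$, and hence in $P$.

\subsection{The complex}

\noindent To a crossing assign the free $P$-module $M$ with basis $e_0,f_0,e_1,f_1$. The subscript records the smoothing. The elements $e_0,f_1$ are even and $f_0,e_1$ are odd. Define four odd operators:
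$$
\begin{array}{lll}
D: e_0\mapsto e_1,\ \ f_0\mapsto yf_1, &\qquad& H: e_1\mapsto ye_0,\ \ f_1\mapsto f_0,\\
\alpha: e_0\mapsto f_0,\ \ e_1\mapsto -yf_1, && \beta: f_0\mapsto ye_0,\ \ f_1\mapsto -e_1 .
\end{array}
$$
Here and below, basis elements which are not listed are sent to $0$. Each of these operators squares to zero, $[D,H]=[\alpha,\beta]=y$, and all other pairs anticommute. Let $(A_i,B_i)=(\theta_i,\pi_i)$ if $i$ is positive, and $(A_i,B_i)=(\pi_i,\theta_i)$ if $i$ is negative.

\begin{defn}
Let $\M(K)=M_1\otimes_P\cdots\otimes_P M_n$, with the Koszul sign rule, and let
$$
D=\sum_i D_i,\qquad Q=\sum_i (A_i\alpha_i+B_i\beta_i),\qquad \partial=D+Q .
$$
\end{defn}

\noindent Then $D^2=[D,Q]=0$ and $Q^2=\sum y_i\theta_i\pi_i=0$. Let $\M_S$ be the span of the tensors with subscript $1$ exactly on $S$, and give it {\em height} $|S|-n_-$. Define a grading $q_0$ by giving $e_0,f_0,e_1,f_1$ the degrees $0,-1,0,1$ and each variable the degree $-2$. The quantum grading is
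$$
q=q_0+2n_+-n_- .
$$
We also write $q_0$ and $q$ for the operators which multiply a homogeneous element by its degree. The maps $D$ and $Q$ have bidegrees $(1,0)$ and $(0,-3)$. So the filtration by height gives a spectral sequence in which $d_m$ has bidegree $(m,3m-3)$. In section \ref{sec:first} we prove

\begin{prop}\label{prop:first}
The homology of $(\M(K),Q)$, with the differential induced by $D$, is isomorphic to $C(K)$ as a bigraded complex.
\end{prop}

\noindent Both $\M(K)$ and $C(K)$ are free over $\F[h]$. So for any $r\geq 1$ the spectral sequence of $\M(K)/h^r$ has first page $C(K)/h^r$. Since the quantum gradings there are even, $d_2=0$. Thus $d_3$ is an $\F[h]$-linear differential of bidegree $(3,6)$ on $H(C(K)/h^r)$.

\begin{defn}
$E_4(K;p)$ is the homology of $d_3$ acting on $H(C(K)/h^{p-2})$.
\end{defn}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $K$ be a knot and $p$ an odd prime. If $x\in E_4(K;p)$ has quantum grading $j$ and $p\nmid j$, then $h^{p-3}x=0$.
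\end{theorem}

\noindent The proof has three steps. In section \ref{sec:sym} we construct an operator $L$ which commutes with $\partial$. In section \ref{sec:action} we show that $L$ acts on the second page as $h^{p-3}q_0$. In section \ref{sec:null} we show that $L$ acts on the fourth page as the scalar $-(2n_+-n_-)h^{p-3}$.

\subsection{Consequences}

\noindent When $p=3$ we have $h^{p-2}=h$ and $h^{p-3}=1$, so the theorem is a statement about Khovanov homology itself.

\begin{cor}\label{cor:three}
If $3\nmid j$, the following sequence is exact:
$$
\cdots\longrightarrow\rKh^{i-3,j-6}(K;\F_3)\stackrel{d_3}{\longrightarrow}\rKh^{i,j}(K;\F_3)\stackrel{d_3}{\longrightarrow}\rKh^{i+3,j+6}(K;\F_3)\longrightarrow\cdots
$$
In particular, for each $\delta$ the polynomial
$$
V_\delta(t)=\sum_{2i-j=\delta}(-1)^i\,t^{j/2}\dim\rKh^{i,j}(K;\F_3)
$$
is congruent to an integer modulo $t^3-1$.
\end{cor}

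\pf Exactness is theorem \ref{thm:main}. Along one sequence both $2i-j$ and the residue of $j/2$ modulo $3$ are constant, and the alternating sum of the dimensions is zero. $\Diamond$\\

\noindent The sum of the $V_\delta(t)$ is the Jones polynomial, so this recovers the congruence of Jones.

\begin{cor}\label{cor:s}
If $\rKh(K;\F_p)$ vanishes in homological degrees $3$ and $-3$, then $p$ divides the Rasmussen invariant of $K$ over $\F_p$. If $\rKh(K;\Q)$ vanishes in these two degrees, then the Rasmussen invariant over $\Q$ is $0$.
\end{cor}

\pf The free summand of the minimal complex gives a class $x\in H(C(K)/h^{p-2})$ of bidegree $(0,s)$ with $h^{p-3}x\neq0$. By hypothesis, $d_3$ neither enters nor leaves homological degree $0$. So $p\mid s$. For all but finitely many $p$, the minimal complexes over $\Q$ and $\F_p$ have the same bigraded decomposition. Thus under the second hypothesis the rational invariant is divisible by infinitely many primes. $\Diamond$\\

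\noindent Call an interval $I\subset\Z$ {\em isolated} for $K$ if $\rKh^i(K)$ vanishes, over every field, for each $i\notin I$ at distance at most $3$ from $I$. The interval $\Z$ is always isolated. Others occur for a band sum once the band is twisted enough, \cite{Wan}.

\begin{theorem}\label{thm:torsion}
Let $I$ be isolated for $K$, and suppose that $\Kh^i(K;\Z)$ and $\rKh^i(K;\Z)$ are torsion free for all $i\in I$. Then $\bigoplus_{i\in I}\rKh^i(K;\Z)$ is either zero or a single copy of $\Z$ in bidegree $(0,0)$.
\end{theorem}

\noindent For $I=\Z$ this shows, by algebra alone, that a knot with no torsion in either homology has the reduced homology of the unknot. It is then the unknot by \cite{KM}.

\subsection{Examples}

\noindent The reduced homology of each knot below is free. We list the bidegrees of its generators.
\begin{enumerate}
\item For the figure eight knot they are $(i,2i)$ with $-2\leq i\leq 2$. Corollary \ref{cor:three} forces $d_3$ to pair $(-2,-4)$ with $(1,2)$, and $(-1,-2)$ with $(2,4)$.
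\item For the torus knot $T_{5,3}$ they are $(0,8)$, $(2,12)$, $(3,14)$, $(5,18)$ in $\delta=-8$, and $(4,14)$, $(6,18)$, $(7,20)$ in $\delta=-6$. Modulo $t^3-1$ we find $V_{-8}=t^4+t^6-t^7-t^9\equiv0$ and $V_{-6}=t^7+t^9-t^{10}\equiv1$.
\item For $T_{4,3}$ they are $(0,6)$, $(2,10)$, $(3,12)$, $(4,12)$, $(5,16)$. There is nothing in homological degrees $1$ and $7$, so $d_3$ cannot affect homological degree $4$. Since $5\nmid 12$, theorem \ref{thm:main} for $p=5$ forces the generator in bidegree $(4,12)$ to be an end of a Bar-Natan differential $h^m$ with $m\leq 2$. The gradings leave only $m=2$, with target $(5,16)$.
\end{enumerate}

\section{The first page}\label{sec:first}

\noindent{\bf Proof of proposition \ref{prop:first}:} Fix $S$, and suppose that $K_S$ has $k$ unmarked circles. The complex $(\M_S,Q)$ is an exterior algebra on $n$ generators over $P$. Its differential is the sum of exterior multiplication by $(u_1,\ldots,u_n)$ and contraction with $(w_1,\ldots,w_n)$. Up to sign, $(u_i,w_i)$ is $(\theta_i,y_i\pi_i)$ if $K_S$ uses the oriented smoothing at $i$, and $(\pi_i,y_i\theta_i)$ if not.\\

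\noindent Color the faces of $K$ in checkerboard fashion. For an edge with label $x$, set $X=x$ if the color on its left agrees with the color on the left of the marked edge, and set $X=h-x$ otherwise. Note that $\tau(X)=\tau(x)$. The equation $u_i=0$ says that $X$ is constant along each arc of the smoothing at $i$. Hence
$$
P/(u_1,\ldots,u_n)=\F[h,X_1,\ldots,X_k],
$$
and the linear forms $u_i$ span a space of dimension $n-k$. In this quotient $w_i=\pm(\tau(X)-\tau(X'))$, where $X,X'$ belong to the two arcs at $i$.\\

\noindent Change the exterior generators by a constant matrix, so that $u$ becomes $(u_1',\ldots,u_{n-k}',0,\ldots,0)$ and $w$ becomes $(w_1',\ldots,w_n')$. The $u_j'$ form a regular sequence. Take the coefficient of the product of the first $n-k$ generators and reduce modulo the $u'_j$. This is a quasi-isomorphism onto the Koszul complex of $w'_{n-k+1},\ldots,w'_n$ over $\F[h,X_1,\ldots,X_k]$, by the usual exclusion of variables (\cite{KR}; see also the proof of \cite[Lemma 3.1]{Che}).\\

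\noindent Each $w_i$ acts null-homotopically on $\M_S$, so it kills the zeroth Koszul homology. Since the diagram is connected and $X=0$ on the marked circle, the ideal $(w'_{n-k+1},\ldots,w'_n)$ contains $\tau(X_1),\ldots,\tau(X_k)$. These are $k$ independent quadratic forms, so the two sets of forms have the same span. In particular both are regular sequences, and $H(\M_S,Q)\cong\mathcal{V}(K_S)$. The top exterior power has $q_0=|S|-n$, and the generator of the homology has $q_0=|S|-n+k$. This gives the stated quantum grading.\\

\noindent Along an edge of the cube, $D_i$ and $H_i$ induce $P$-linear maps in opposite directions, whose composite is $y_i$. On the resolution with more circles, $y_i=\pm(X+X'-h)\neq0$. By the gradings, the map in the merging direction sends $1$ to a constant, which is therefore non-zero. The other map then sends $1$ to a non-zero multiple of $X+X'-h$. So each edge map of $D$ is a unit times the corresponding edge map of $C(K)$. In $C(K)$ the composite of two consecutive edge maps is never zero, and in both cubes the faces anticommute. The units therefore form a cocycle on the cube, and we can remove them by rescaling the generators. $\Diamond$

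\section{A symmetry in characteristic $p$}\label{sec:sym}

\noindent Let
$$
v(x)=\sum_{m=1}^{p-2}h^{p-2-m}x^m .
$$
We will use the identities
\begin{equation}\label{eq:v}
\tau(x)v(x)=x^p-h^{p-2}x^2,\qquad v(h)=-2h^{p-2},\qquad v'(0)=v'(h)=h^{p-3}.
\end{equation}
For the moment regard $h,a,a',b$ as independent variables, with $b'=a+b-a'$. Define polynomials $\lambda,\mu,\nu,\omega$ by
$$
v(a')-v(a)=\lambda y,\qquad v(a')-v(b)=\mu\theta,
$$
$$
\omega=v(a')+v(b')-v(a)-v(b)=\nu y\theta .
$$
The last division is possible since $\omega$ vanishes when $a'=a$ and when $a'=b$. The characteristic enters through the following lemma.

\begin{lemma}\label{lem:frob}
$v(a)+v(b)-v(h)+(\lambda+\mu)\pi=-\nu\,\tau(b')$.
\end{lemma}

\pf Call the left side $G$. Let $\xi_0$ be the derivation sending each of $h,a,a',b$ to its image under $v$. Then $\xi_0(y\theta\pi)=y\theta G$ and $\xi_0 b'=v(b')-\omega$. Differentiating (\ref{eq:pot}) gives an identity with integer coefficients, from which
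$$
\xi_0(y\theta\pi)=(\tau v)(a')+(\tau v)(b')-(\tau v)(a)-(\tau v)(b)-\omega\,\tau(b')-v(h)\,y\theta .
$$
Now use (\ref{eq:v}). The $p$-th powers cancel because $a'+b'=a+b$. The squares contribute $-2h^{p-2}y\theta$, which cancels the last term. So $y\theta G=-\omega\,\tau(b')$, and we may divide by $y\theta$. $\Diamond$\\

\noindent Substituting the labels at the crossing $i$ gives $\lambda_i,\mu_i,\nu_i,\omega_i\in P$. Let $\xi$ be the derivation of $P$ with $\xi h=v(h)$ and $\xi y_i=\lambda_iy_i$. It acts on $\M(K)$ through the coefficients. Following the knot from the marked point, we see that the label $x$ of an edge satisfies
\begin{equation}\label{eq:label}
\xi x=v(x)-\sum_j\omega_j,
\end{equation}
where $j$ runs over the crossings whose second visit comes before that edge.\\

\noindent Write $A_i\alpha_i+B_i\beta_i=\theta_i\Theta_i+\pi_i\Pi_i$, where $(\Theta_i,\Pi_i)$ is $(\alpha_i,\beta_i)$ at a positive crossing and $(\beta_i,\alpha_i)$ at a negative one. Then $[\partial,\Theta_i]=y_i\pi_i$ and $[\partial,\Pi_i]=y_i\theta_i$, so
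$$
[\partial,\Pi_i+\Theta_i]=\tau(a_i')-\tau(a_i),\qquad [\partial,\Pi_i-\Theta_i]=\tau(b_i')-\tau(b_i).
$$
Attach $\Pi_i+\Theta_i$ to the first visit to $i$, and $\Pi_i-\Theta_i$ to the second. Let $\eta_j$ be the sum of the operators attached to the visits which come strictly after the second visit to $j$. It does not involve the factor $M_j$. Since the last label is $0$,
\begin{equation}\label{eq:eta}
[\partial,\eta_j]=-\tau(b_j').
\end{equation}
Finally, let $\gamma$ be the projection of $M$ onto $f_1$, and let $\rho$ be the projection onto the span of $f_0$ and $f_1$. Put $g_i=\mu_i$ at a positive crossing and $g_i=-\lambda_i-\mu_i$ at a negative crossing.

\begin{prop}\label{prop:L}
The operator
$$
L=\xi-\sum_i(\lambda_i\gamma_i+g_i\rho_i)-\sum_j\nu_j\,\Pi_j\,\eta_j
$$
preserves each $\M_S$ and commutes with $D$ and with $Q$.
\end{prop}

\pf Each term preserves $\M_S$, so it suffices to show that $[L,\partial]=0$. Let a dot denote the derivative of a matrix with respect to $y$. From the definitions,
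$$
y\dot D=[\gamma,D],\qquad y\dot\alpha=[\gamma,\alpha],\qquad y\dot\beta=[\gamma,\beta]+\beta,
$$
$$
[\rho,D]=0,\qquad[\rho,\alpha]=\alpha,\qquad[\rho,\beta]=-\beta .
$$
Let $L_0=\xi-\sum(\lambda_i\gamma_i+g_i\rho_i)$. These formulas give
\begin{align*}
[L_0,\partial]&=\sum_i(\xi A_i-g_iA_i)\,\alpha_i+\big(\xi B_i+(\lambda_i+g_i)B_i\big)\,\beta_i\\
&=\sum_i(\xi\theta_i-\mu_i\theta_i)\,\Theta_i+\big(\xi\pi_i+(\lambda_i+\mu_i)\pi_i\big)\,\Pi_i .
\end{align*}
Expand $\xi\theta_i$ and $\xi\pi_i$ by (\ref{eq:label}). If the first visit to $i$ follows the second visit to $j$, then $-\omega_j$ occurs in $\xi a_i$ and $\xi a_i'$, and contributes $-\omega_j(\Pi_i+\Theta_i)$. If the second visit to $i$ follows it, then $-\omega_j$ occurs in $\xi b_i$, and contributes $-\omega_j(\Pi_i-\Theta_i)$. The remaining terms are given by lemma \ref{lem:frob}. Therefore
$$
[L_0,\partial]=-\sum_j\big(\omega_j\eta_j+\nu_j\tau(b_j')\,\Pi_j\big).
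$$
By (\ref{eq:eta}), the $j$-th term in the sum is $[\partial,\nu_j\Pi_j\eta_j]$. So $[L_0,\partial]=\big[\sum_j\nu_j\Pi_j\eta_j,\partial\big]$. $\Diamond$\\

\noindent Since $h^{p-2}$ divides $\xi h$, the operator $L$ descends to an $\F[h]$-linear operator on $\M(K)/h^{p-2}$.

\section{The action of the symmetry on a resolution}\label{sec:action}

\begin{prop}\label{prop:action}
On $C(K)$, the operator $L-h^{p-3}q_0$ acts as multiplication by a single element of the ideal $(y_1,\ldots,y_n)$. Consequently, $L$ acts on $H(C(K)/h^{p-2})$ as $h^{p-3}q_0$.
\end{prop}

\noindent We will find the action by a trace computation, which avoids choosing explicit cycles.

\begin{lemma}\label{lem:trace}
Let $F$ be a free module of rank one over the exterior algebra on an $n$-dimensional $\F$-vector space $N$. Let $\Lambda$ be an $\F$-linear endomorphism of $F$ with $[\Lambda,N]\subset N$, and let $\kappa$ be the trace of $[\Lambda,\,\cdot\,]$ on $N$. Then $\Lambda$ acts on the line annihilated by $N$ as $2^{-n}\,\tr\,\Lambda+\kappa/2$.
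\end{lemma}

\pf $\Lambda$ preserves the filtration by the subspaces $N^mF$. Suppose it acts on $F/NF$ as $c$. On the associated graded module it acts as $c$ plus the derivation extending $[\Lambda,\,\cdot\,]$. So $\tr\,\Lambda=2^nc+2^{n-1}\kappa$, while on the line $N^nF$ it acts as $c+\kappa$. $\Diamond$\\

\noindent{\bf Proof of proposition \ref{prop:action}:} Let $\widetilde L=L-h^{p-3}q_0$. Then $[\widetilde L,Q]=3h^{p-3}Q$. Write $\widetilde L=\widetilde\xi+\Lambda$, where $\widetilde\xi$ is a derivation of the coefficients and $\Lambda$ is $P$-linear. If $\widetilde v(x)=v(x)+2h^{p-3}x$, then
$$
\widetilde\xi h=0,\qquad \widetilde\xi y_i=\widetilde v(a_i')-\widetilde v(a_i)=\widetilde\lambda_iy_i,\qquad\widetilde\lambda_i=\lambda_i+2h^{p-3}.
$$
By (\ref{eq:v}), $\widetilde v$ vanishes at $0$ and at $h$, with derivative $3h^{p-3}$ at both. So $\widetilde v$ is a multiple of $\tau$, and $\widetilde\xi y_i$ acts as zero on $\mathcal{V}(K_S)$. Thus $\widetilde L$ is $P$-linear on $\mathcal{V}(K_S)$. It is multiplication by some $m_S\in\mathcal{V}(K_S)$, homogeneous of polynomial degree $p-3$. As $\mathcal{V}(K_S)$ is free over $\F[h]$, we can determine $m_S$ after setting $h=1$. Then $\mathcal{V}(K_S)$ is the ring of functions on the points where every $X_j$ is $0$ or $1$. Fix such a point $x$, with maximal ideal $\mathfrak{m}\subset\F[y_1,\ldots,y_n]$, and let $F=\M_S/\mathfrak{m}\M_S$.\\

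\noindent In the notation of section \ref{sec:first}, the functions $u_1',\ldots,u_{n-k}',w_{n-k+1}',\ldots,w_n'$ are local coordinates at $x$. Call them $t_1,\ldots,t_n$. All the $u_i$ and $w_i$ vanish at $x$, so
$$
Q\equiv\sum_j t_jQ_j\pmod{\mathfrak{m}^2}
$$
for some operators $Q_j$ on $F$. Since $Q^2=0$, these anticommute and square to zero. Interchange multiplication and contraction for the last $k$ exterior generators. Then $Q_j$ is multiplication by the $j$-th generator plus a combination of contractions. So $F$ is free of rank one over the exterior algebra on $N=\mathrm{Span}\{Q_1,\ldots,Q_n\}$.\\

\noindent Let $z$ be a cycle representing $1\in\mathcal{V}(K_S)$. The quasi-isomorphism in section \ref{sec:first} reads off a coefficient of $z$, so the image $z(x)\in F$ is not zero. The equation $Qz=0$ shows that $N$ annihilates $z(x)$. Both $\widetilde\xi$ and $Q$ vanish at $x$, so $\Lambda(x)z(x)=m_S(x)z(x)$. Modulo $\mathfrak{m}^2$, the equation $[\widetilde L,Q]=3Q$ reads
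$$
\sum_j(\widetilde\xi t_j)\,Q_j+\sum_jt_j\,[\Lambda(x),Q_j]=3\sum_jt_jQ_j .
$$
So lemma \ref{lem:trace} applies, with $\kappa=3n-(\dv\,\widetilde\xi)(x)$. Here $\dv\,\widetilde\xi=\sum_i\frac{\partial}{\partial y_i}(\widetilde\xi y_i)$, and we have used that the divergence at a zero of a vector field does not depend on the coordinates.\\

\noindent Let $\sigma_i$ be $1$ if $i\in S$ and $0$ otherwise. On the $i$-th factor of $\M_S$, the average diagonal entries of $\gamma_i$, $\rho_i$ and $q_0$ are $\sigma_i/2$, $1/2$ and $\sigma_i-1/2$. Each $\Pi_j\eta_j$ has trace zero, because it is off-diagonal on the $j$-th factor. Therefore
$$
m_S(x)=\frac12\sum_i\big(4-g_i-\sigma_i\widetilde\lambda_i\big)(x)-\frac12(\dv\,\widetilde\xi)(x).
$$
We claim that $\sigma_i\widetilde\lambda_i=3A_i^2$ at $x$. If $\sigma_i=0$, then $A_i=0$. If $\sigma_i=1$, then $B_i=0$, and for either sign of the crossing this gives $A_i=a_i+a_i'-1$. The labels at $x$ are $0$ or $1$. If $a_i\neq a_i'$, then $A_i=0$ and $\widetilde\lambda_i=0$. If $a_i=a_i'$, then $A_i=\pm1$ and $\widetilde\lambda_i=\widetilde v\,'(a_i)=3$. This proves the claim.\\

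\noindent It follows that for every $S$, the element $m_S$ is the image of the same polynomial
$$
m=\frac12\sum_i\big(4h^{p-3}-g_i-3h^{p-5}A_i^2\big)-\frac12\,\dv\,\widetilde\xi ,
$$
where the term $3h^{p-5}A_i^2$ is omitted when $p=3$. Now set every $y_i$ to $0$. All the labels vanish, so $\lambda_i=\mu_i=h^{p-3}$. At a positive crossing $g_i=h^{p-3}$ and $A_i=0$. At a negative crossing $g_i=-2h^{p-3}$ and $A_i=-h$. In both cases the summand is $3h^{p-3}$, while $\dv\,\widetilde\xi=3nh^{p-3}$. So $m\in(y_1,\ldots,y_n)$.\\

\noindent Finally, $H_i$ anticommutes with $Q$ and $[D,H_i]=y_i$. So multiplication by $m$ is null-homotopic on $C(K)$ and on $C(K)/h^{p-2}$. $\Diamond$

\section{The symmetry is homotopic to a scalar}\label{sec:null}

\noindent In this section everything is taken modulo $h^{p-2}$. We write $R=\F[h]/(h^{p-2})$, and $P$ now denotes $R[y_1,\ldots,y_n]$.

\begin{prop}\label{prop:null}
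There is an $R$-linear operator $J$, lowering the height by at most $3$, such that
$$
L=-(2n_+-n_-)\,h^{p-3}+[\partial,J].
$$
\end{prop}

\pf We need three more operators on $M$, each of which lowers the height by one:
$$
U:e_1\mapsto f_0,\qquad U':f_1\mapsto e_0,\qquad T:e_1\mapsto e_0 .
$$
The first two are even and the third is odd. Direct computation gives
\begin{equation}\label{eq:local}
[\partial,U]=BH-\alpha,\qquad[\partial,U']=AH-\beta,\qquad[\partial,T]=1-\rho+AU-BU' .
\end{equation}
Let $\mathcal{U}_i$ be the $P$-span of $1,H_i,\alpha_i,\beta_i,U_i,U_i'$. It is a complex under $[\partial,\,\cdot\,]$. These six matrices have disjoint supports, and their non-zero entries are $\pm1$ or $\pm y_i$. So $\mathcal{U}_1\otimes\cdots\otimes\mathcal{U}_n$ embeds in the endomorphisms of $\M(K)$. Let $\mathcal{U}$ be the subcomplex spanned by the tensors in which at most two factors differ from $1$. Its elements lower the height by at most $2$.\\

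\noindent{\bf Step 1: $L$ is homotopic to an element of $\mathcal{U}$.} Since $\xi h=0$ in $R$,
$$
L=\sum_i\lambda_i\Big(y_i\frac{\partial}{\partial y_i}-\gamma_i\Big)-\sum_ig_i\rho_i-\sum_j\nu_j\Pi_j\eta_j .
$$
The last sum lies in $\mathcal{U}$, and so does $\rho_i+[\partial,T_i]$, by (\ref{eq:local}). Using $H\dot D=\rho-\gamma$, $H\dot\alpha=-U$ and $H\dot\beta=0$, we compute
$$
\Big[\partial,H_i\frac{\partial}{\partial y_i}\Big]=y_i\frac{\partial}{\partial y_i}-\gamma_i+\rho_i-A_iU_i+H_i\sum_j\Big(\frac{\partial A_j}{\partial y_i}\,\alpha_j+\frac{\partial B_j}{\partial y_i}\,\beta_j\Big).
$$
The last two terms lie in $\mathcal{U}$, because $H_i\alpha_i=-y_iU_i$ and $H_i\beta_i=-y_iU_i'$. Hence $L=Y+[\partial,J_1]$, where $Y\in\mathcal{U}$ and $J_1$ lowers the height by one. By proposition \ref{prop:L}, $Y$ is an even cycle.\\

\noindent{\bf Step 2: $Y$ is homotopic to an element of $R$.} By (\ref{eq:local}), $\mathcal{U}_i$ is the direct sum of the complex spanned by $1,H_i$ and of two contractible complexes, spanned by $U_i,[\partial,U_i]$ and by $U_i',[\partial,U_i']$. So $\mathcal{U}$ is the direct sum of a contractible complex and of the part of degree at most $2$ in the exterior algebra on $H_1,\ldots,H_n$. Modulo a boundary in $\mathcal{U}$, we may therefore assume that $Y=Y_0+Y_2$, with $Y_0\in P$ and with $Y_2$ a cycle which is quadratic in the $H_i$.\\

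\noindent Since $[\partial,H_i]=y_i$, this exterior algebra is the Koszul complex of the regular sequence $y_1,\ldots,y_n$. So $Y_2$ is the boundary of a cubic expression in the $H_i$, and $Y_0$ differs from some $c\in R$ by the boundary of a linear one. Altogether $L=c+[\partial,J]$, where $J$ lowers the height by at most $3$.\\

\noindent{\bf Step 3: the value of $c$.} Let $\epsilon:\M(K)\to R$ take the coefficient of $f_1\otimes\cdots\otimes f_1$ and set every $y_i$ to $0$. Then $\epsilon D_i=\epsilon\alpha_i=\epsilon\beta_i=0$. For the differential $D$ alone, $\M(K)$ is the sum of a contractible complex and the Koszul complex of the $y_i$, and $\ker\epsilon$ is acyclic. The map $Q$ lowers $q$, and the filtration by $q$ is finite for each value of the total grading $3\cdot\mathrm{height}-q$. So $\ker\epsilon$ is also acyclic for $\partial$, and there is a $\partial$-cycle $z$ with $\epsilon(z)=1$. Now $\epsilon\xi=0$ and $\epsilon\gamma_i=\epsilon\rho_i=\epsilon$. Therefore
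$$
c=\epsilon(Lz)=-\sum_i(\lambda_i+g_i)\big|_{y=0}=-(2n_+-n_-)\,h^{p-3}.\qquad\Diamond
$$

\noindent{\bf Proof of theorem \ref{thm:main}:} Let $L'=L+(2n_+-n_-)h^{p-3}$. By proposition \ref{prop:action}, $L'$ acts as $h^{p-3}q$ on the second page, and hence on the fourth. By proposition \ref{prop:null}, $L'=[\partial,J]$. A class in height $i$ on the fourth page is represented by an element $z$ of height at least $i$, such that $\partial z$ has height at least $i+4$. We have $L'z=\partial Jz+J\partial z$, where $Jz$ has height at least $i-3$ and $J\partial z$ has height at least $i+1$. Such an element is zero on the fourth page. So $j\,h^{p-3}x=0$ for every class $x\in E_4(K;p)$ of quantum grading $j$. $\Diamond$

\section{Torsion}\label{sec:torsion}

\noindent We use two facts from \cite{Che}. Let $\mathsf{b}$ be the first Bar-Natan differential: the map of bidegree $(1,2)$ on reduced Khovanov homology induced by the coefficient of $h$ in the Bar-Natan complex.
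\begin{enumerate}
\item In the long exact sequence
$$
\cdots\to\rKh^i(K;\Z)\to\Kh^i(K;\Z)\to\rKh^i(K;\Z)\to\rKh^{i+1}(K;\Z)\to\cdots
$$
the connecting map is $\pm2\,\mathsf{b}$. See \cite[Lemma 2.1, Remark 2.2]{Che}.
\item Let $\mathcal{H}$ be the homology of the reduced Bar-Natan complex over $\F_2[h]/(h^2)$, and let $\varepsilon$ be the projection onto the quantum gradings congruent to $2$ modulo $4$. There are an $\F_2[h]$-linear differential $d$ on $\mathcal{H}$ of bidegree $(3,6)$, and an $\F_2[h]$-linear automorphism $\mathcal{E}$, with
$$
\mathcal{E}^{-1}d\,\mathcal{E}=d+h\varepsilon .
$$
Moreover, $\mathcal{E}$ is the identity plus terms which lower the homological degree. See \cite[Proposition 2.3, equation (4.1)]{Che}.
\end{enumerate}

\noindent{\bf Proof of theorem \ref{thm:torsion}:} Let $V=\bigoplus_{i\in I}\rKh^i(K;\Z)$. By the universal coefficient theorem, the reduced homology over any field, in the degrees in $I$, is obtained from $V$ by extending scalars. Since $I$ is isolated, the corresponding part of the minimal complex is a direct summand, and no map of homological degree $3$ enters or leaves it. Let $N\geq0$ be the greatest common divisor of the integers $j/2$, as $j$ ranges over the quantum gradings of $V$. We will show that $N=0$.\\

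\noindent{\bf The prime 2.} The cokernel of $2\,\mathsf{b}$ on $V$ embeds in a torsion free group, so $\mathsf{b}=0$ on $V$. Hence the part of $\mathcal{H}$ in the degrees in $I$ is the free module $V\otimes\F_2[h]/(h^2)$. Taking diagonal blocks in $d\,\mathcal{E}=\mathcal{E}(d+h\varepsilon)$ shows that $d$ and $d+h\varepsilon$ are conjugate on this module. We now argue as in \cite{Che}. Since $d\varepsilon+\varepsilon d=d$, squaring gives $hd=0$. So $d=h\,d'$, where $d'$ is an endomorphism of $V\otimes\F_2$ of bidegree $(3,8)$, and $d'$ is conjugate to $d'+\varepsilon$. But $d'$ is nilpotent and commutes with the projection $\varepsilon$. So $\varepsilon=0$ on $V\otimes\F_2$, and $N$ is even.\\

\noindent{\bf The prime 3.} All quantum gradings of $V$ are now divisible by $4$, so $d_3$ vanishes on $V\otimes\F_3$. By corollary \ref{cor:three}, $3$ divides $N$.\\

\noindent{\bf The remaining primes.} Suppose that $N\neq0$. Then $N$ is a positive multiple of $6$. Choose a prime $p$ dividing $N-1$. It is odd, and $p-2\leq N-3$. Consider the minimal complex over $\F_p$, in the degrees in $I$. A term $h^m$ in its differential joins generators whose quantum gradings differ by $2m$. So $m$ is a positive multiple of $N$, and the differential vanishes modulo $h^{p-2}$. Thus $d_3$ acts on the free module $V\otimes\F_p[h]/(h^{p-2})$. A term $h^m$ in $d_3$ joins generators whose quantum gradings differ by $2m+6$. So $m\geq N-3\geq p-2$, and $d_3$ vanishes as well. Theorem \ref{thm:main} now says that $p$ divides every quantum grading of $V$. So $p$ divides both $N$ and $N-1$, a contradiction.\\

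\noindent Therefore $V$ lies in quantum grading $0$. The differential of the minimal complex over $\Q$ then vanishes in the degrees in $I$, and each generator of $V$ gives a free summand of the reduced Bar-Natan homology. There is only one such summand, and it lies in homological degree $0$. $\Diamond$

\end{document}
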